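# Optimal Hardy–Rellich inequalities of every order on the lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hake, Keller and Pogorzelski constructed an optimal Hardy weight for $\Delta^\sigma$ on $\ell^2(\mathbb Z^d)$ when $0<\sigma\le1$. We construct explicit optimal weights for the energy $\|\Delta^{s/2}u\|_p^p$ for all $1<p<\infty$ and $0<s<d/p$, which is the whole range in which a nonzero Hardy weight exists. This includes an optimal Rellich inequality on $\mathbb Z^d$ for $d\ge5$. We also construct optimal weights with positive iterated logarithmic corrections, prove that all their constants are sharp, and characterize all optimal weights.

## 1. Introduction

### 1.1 Setting

Let $\Delta u(x)=\sum_{|y-x|=1}(u(x)-u(y))$ on $\mathbb Z^d$. Functions are real valued, and $C_c$ is the space of finitely supported functions. Fix $s>0$ and $1<p<\infty$, and put
$$p'=\frac p{p-1},\qquad \mathcal E(u)=\sum_{x}|\Delta^{s/2}u(x)|^p .$$
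For $p=2$ we have $\mathcal E(u)=\langle\Delta^su,u\rangle$.

A function $w:\mathbb Z^d\to[0,\infty)$ is a *Hardy weight* if
$$\mathcal E(u)\ge\sum_x w(x)|u(x)|^p\qquad(u\in C_c).\tag{1.1}$$
For $sp<d$, the completion $\mathcal D_0$ of $C_c$ in the norm $\mathcal E^{1/p}$ is a function space, and (1.1) extends to it (Lemma 2.2). A *minimizer* is a nonzero $u\in\mathcal D_0$ giving equality.

A Hardy weight $w$ is *critical* if no other Hardy weight satisfies $w'\ge w$, and *subcritical* otherwise. A critical weight is *positive critical* if it has a minimizer, and *optimal* (or null-critical) if it has none. A Hardy weight $w$ is *optimal near infinity* if there is no $\varepsilon>0$ and finite set $F$ such that $(1+\varepsilon)w$ satisfies (1.1) for all $u\in C_c$ vanishing on $F$. For $p=2$ and $s\le1$ these are the notions used in [HKP1].

For $0<a<d$ the Riesz kernel is
$$R_a(x)=\frac1{\Gamma(a/2)}\int_0^\infty e^{-t\Delta}\delta_0(x)\,t^{a/2-1}\,dt>0 .$$
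It is denoted $\kappa_{-a/2}$ in [HKP1].

### 1.2 Previous results

**Orders $s\le 1$ with $p=2$.** Hake, Keller and Pogorzelski [HKP1, Theorem 1.1] proved that, for $0<\sigma\le1$ with $\sigma<d/2$,
$$\frac{R_{d/2-\sigma}(x)}{R_{d/2+\sigma}(x)}=4^\sigma\frac{\Gamma(\frac d4+\frac\sigma2)^2}{\Gamma(\frac d4-\frac\sigma2)^2}\,|x|^{-2\sigma}+O(|x|^{-2\sigma-2})\tag{1.2}$$
is an optimal Hardy weight for $\Delta^\sigma$. Such quotients go back to Ciaurri and Roncal [CR], and optimality for $d=1$ is due to Keller and Nietschmann [KN]. For $\sigma=1$, a different optimal weight was found by Keller, Pinchover and Pogorzelski [KPP1]. The later papers [HKP2, HKP3] treat general graphs, still with $\sigma\le1$.

**Higher orders.** On the half-line, Štampach and Waclawek obtained optimal weights of integer order in $\ell^p$ [SW1] and of every real order in $\ell^2$ [SW2]. On $\mathbb Z^d$ there are Rellich inequalities derived from Hardy inequalities [KPP2]. The behaviour as $d\to\infty$ of the best constants for pure power weights is also known [G, HY, L2].

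**Exponents $p\ne2$.** Optimal or critical weights are known for the fractional $p$-Laplacian on $\mathbb Z$ [FN] and for Sobolev–Bregman forms [BGKS]. These energies are built from first differences and are different from $\mathcal E$.

**The continuum.** For $s<\gamma<d$ put
$$\Lambda(\gamma)=2^{-s}\frac{\Gamma(\frac{d-\gamma}2)\,\Gamma(\frac{\gamma-s}2)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{d+s-\gamma}2)} .$$
Herbst [He] showed that for $sp<d$ the best constant in front of $|x|^{-sp}$ on $\mathbb R^d$ is
$$H=\Lambda(d/p)^{-p}.$$
Sharp logarithmic refinements for differential operators are due to Filippas and Tertikas [FT], Tertikas and Zographopoulos [TZ], and Barbatis [B].

To my knowledge, no optimal weight for $\mathcal E$ on $\mathbb Z^d$ was known when $s>1$ or $p\neq2$.

### 1.3 New results

**Theorem A (all orders and exponents).** *A nonzero Hardy weight exists if and only if $sp<d$. In that case, for $s<a<d-s(p-1)$, the function*
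$$w^{(a)}=\frac{R_{a-s}}{\big(R_s*R_a^{\,p'-1}\big)^{p-1}}$$
*is a strictly positive Hardy weight. It is positive critical for $a<d/p$, optimal for $a=d/p$, and subcritical for $a>d/p$. The weight $w^{(d/p)}$ is optimal near infinity, and for some $\delta>0$,*
$$w^{(d/p)}(x)=H|x|^{-sp}\big(1+O(|x|^{-\delta})\big).$$
*If $p=2$, then $w^{(a)}=R_{a-s}/R_{a+s}$ and one can take $\delta=2$.*

Thus the weight (1.2) is optimal for **every** $0<\sigma<d/2$. For example, when $d\ge5$ we obtain the optimal Rellich inequality
$$\sum|\Delta u|^2\ge\sum\frac{R_{d/2-2}}{R_{d/2+2}}\,|u|^2,\qquad \frac{R_{d/2-2}(x)}{R_{d/2+2}(x)}=\frac{d^2(d-4)^2}{16|x|^4}+O(|x|^{-6}).$$

Assume $sp<d$ in the next two theorems. Put $L_1=\log|x|$, $L_{j+1}=\log L_j$, and
$$B=\frac{(\log\Lambda)''(d/p)}{2p'}=\frac1{8p'}\Big[\psi'\big(\tfrac d{2p}-\tfrac s2\big)-\psi'\big(\tfrac d{2p}\big)+\psi'\big(\tfrac d{2p'}\big)-\psi'\big(\tfrac d{2p'}+\tfrac s2\big)\Big]>0,$$
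where $\psi=\Gamma'/\Gamma$.

**Theorem B (sharp logarithmic corrections).** *For every $n\ge1$ there is an explicit, strictly positive, optimal Hardy weight $W_n$ with*
$$W_n(x)=\frac H{|x|^{sp}}\Big(1+B\sum_{j=1}^n\frac1{(L_1\cdots L_j)^2}+O(L_1^{-3})\Big).\tag{1.3}$$
*For every $n\ge0$ there is $r_n$ such that all $u\in C_c$ supported in $\{|x|>r_n\}$ satisfy*
$$\mathcal E(u)\ge H\sum_x\Big(1+B\sum_{j=1}^n\frac1{(L_1\cdots L_j)^2}\Big)\frac{|u(x)|^p}{|x|^{sp}}.\tag{1.4}$$
*If $H$ is increased, or if $n\ge1$ and the coefficient of the term $j=n$ is increased, then (1.4) fails for every choice of $r_n$.*

Theorem B improves on [HKP1] even in the range $p=2$, $\sigma\le1$, since the optimal weight $W_1$ is strictly larger than (1.2) outside a finite set. For $p=2$ one finds $HB=\frac14$ when $s=1$, and $HB=1+\frac{d(d-4)}8$ when $s=2$. These agree with the continuum constants in [FT] and [TZ].

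In general, removing only the origin does not suffice in (1.4). This already fails for $p=2$, $s=1$, $n=0$ and $d\ge9$ [L1].

To describe all optimal weights, write $Kf=R_s*f$. For $k:\mathbb Z^d\to[0,\infty)$ with $k\not\equiv0$, define
$$g=(Kk)^{p'-1},\qquad h=Kg,\qquad w_k=\frac k{h^{p-1}}.\tag{1.5}$$
Call $k$ *admissible* if $h$ is finite everywhere. Then $g$ and $h$ are both finite and strictly positive. Define a weighted graph and its energy by
$$b_k(y,z)=g(y)g(z)\sum_x\frac{k(x)}{h(x)}R_s(x-y)R_s(x-z),\qquad Q_k(\eta)=\frac12\sum_{y,z}b_k(y,z)\big(\eta(y)-\eta(z)\big)^2 .$$
As usual, $b_k$ is *recurrent* if $\inf\{Q_k(\eta):\eta\in C_c,\ \eta(0)=1\}=0$. Write $t^{\langle q\rangle}=|t|^q\operatorname{sgn}t$. The symbol $\asymp$ means two-sided bounds with positive constants.

**Theorem C (classification).** *Let $k$ be admissible.*

1. *The function $w_k$ is a Hardy weight. For $u\in\mathcal D_0$,*
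$$\mathcal E(u)-\sum w_k|u|^p\asymp Q_k\big((\Delta^{s/2}u/g)^{\langle p/2\rangle}\big),\tag{1.6}$$
*with constants depending only on $p$, and with equality if $p=2$.*
2. *The weight $w_k$ is critical if and only if $b_k$ is recurrent.*
3. *The weight $w_k$ has a minimizer if and only if $g\in\ell^p$. In that case it is critical.*

*Moreover, every Hardy weight is bounded above by some $w_k$. Hence the optimal weights are exactly the $w_k$ with $b_k$ recurrent and $g\notin\ell^p$.*

For $p=2$ and $s\le1$, the description of the positive critical weights is contained in [HKP2, Theorem 1].

Finally, the remark after Theorem 1.1 of [HKP1] asks how the higher-order terms compare for the two optimal weights for $\Delta$,
$$w_{\rm HKP}=\frac{R_{d/2-1}}{R_{d/2+1}}\qquad\text{and}\qquad w_{\rm KPP}=\frac{\Delta (R_2^{1/2})}{R_2^{1/2}} .$$
Put $\Theta(x)=|x|^{-4}\sum_ix_i^4$.

**Proposition D.** *For $d\ge3$,*
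$$w_{\rm KPP}(x)-w_{\rm HKP}(x)=\frac{(d-2)^2}{16}\cdot\frac{(d+1)(d+2)\Theta(x)-3d-2}{|x|^4}+O(|x|^{-6}).$$
*Thus, far from the origin, $w_{\rm KPP}$ is larger on the coordinate axes and $w_{\rm HKP}$ is larger on the main diagonals.*

### 1.4 Method

For $\sigma>1$ the operator $\Delta^\sigma$ is not a graph Laplacian, so the criticality theory used in [HKP1, HKP2, HKP3] does not apply. Negative powers of $\Delta$ still have positive kernels, and we use only those.

That (1.5) gives a Hardy weight is the classical Schur test. The last part of Theorem C adapts Gagliardo's iteration for the converse of that test [Ga]; see also [HS]. For $p=2$, formula (1.6) is in the spirit of the continuum ground state representations in [FLS, MV].

The main new step is to turn criticality for the higher-order, nonlinear energy $\mathcal E$ into recurrence of an ordinary graph. We then decide recurrence by comparison with a weighted half-line.

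## 2. Riesz kernels and the energy space

Put $\langle x\rangle=1+|x|$, and let $\lambda(\xi)=\sum_i4\sin^2(\xi_i/2)$ be the symbol of $\Delta$. Fubini's theorem and the semigroup property give
$$R_a(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\lambda(\xi)^{-a/2}e^{ix\cdot\xi}\,d\xi,\qquad R_a*R_b=R_{a+b}\quad(a+b<d).\tag{2.1}$$
Let
$$c_a=\frac{\Gamma(\frac{d-a}2)}{2^a\pi^{d/2}\Gamma(\frac a2)} .$$

**Lemma 2.1.** *Let $0<a<d$. There are functions $\Phi_{a,j}$, smooth and homogeneous of degree $0$ on $\mathbb R^d\setminus\{0\}$, such that for every $J\ge1$,*
$$R_a(x)=c_a|x|^{a-d}\Big(1+\sum_{j=1}^{J-1}\Phi_{a,j}(x)|x|^{-2j}+O(|x|^{-2J})\Big).$$
*In particular $R_a\asymp\langle x\rangle^{a-d}$. With $m=d-a$,*
$$\Phi_{a,1}=\frac m{24}\big[3d-6(m+2)+(m+2)(m+4)\Theta\big].\tag{2.2}$$

The case $J=1$ is in [HKP1, Theorem A.1]. The further terms are needed only for Proposition D.

*Proof.* Since $\lambda=|\xi|^2-\frac1{12}\sum\xi_i^4+\cdots$, near $0$ we can write
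$$\lambda^{-a/2}=\sum_{j<J'}F_j+E_{J'} .$$
Here $F_j$ is smooth off $0$ and homogeneous of degree $2j-a>-d$, and $\partial^\alpha E_{J'}=O(|\xi|^{2J'-a-|\alpha|})$. The first two terms are
$$F_0=|\xi|^{-a},\qquad F_1=\frac a{24}|\xi|^{-a-2}\sum_i\xi_i^4 .$$

Take $\chi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ near $0$, and fix $N$. For large $J'$, the function $\lambda^{-a/2}-\chi\sum_{j<J'}F_j$ is $C^N$ on the torus, so its Fourier coefficients are $O(|x|^{-N})$. All derivatives of $(1-\chi)F_j$ of sufficiently high order are integrable on $\mathbb R^d$, so its inverse Fourier transform is also $O(|x|^{-N})$ for $|x|\ge1$. Hence
$$R_a(x)=\sum_{j<J'}\check F_j(x)+O(|x|^{-N}).$$
Each $\check F_j$ is smooth off $0$ and homogeneous of degree $a-d-2j$ [Hö, Theorems 7.1.16 and 7.1.18]. This gives the form of the expansion.

To compute the first two terms, let $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Writing negative powers of $|\xi|$ as integrals of Gaussians gives, for $x\ne0$,
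$$\check F_0=\frac1{\Gamma(a/2)}\int_0^\infty G_t\,t^{a/2-1}dt,\qquad \check F_1=\frac1{12\,\Gamma(a/2)}\int_0^\infty\Big(t\sum_i\partial_i^4G_t\Big)t^{a/2-1}dt .$$
With $\tau=|x|^2/4t$ we have
$$t\sum_i\partial_i^4G_t=|x|^{-2}(3d\tau-12\tau^2+4\Theta\tau^3)\,G_t .$$
Substituting $\tau$ for $t$ gives $\check F_0=c_a|x|^{a-d}$. Each extra factor $\tau^l$ contributes $\Gamma(\frac m2+l)/\Gamma(\frac m2)$, which yields (2.2). ∎

**Lemma 2.2.**

*(a) If $sp\ge d$, the only Hardy weight is $0$.*

*(b) If $sp<d$, then $K:\ell^p\to\ell^\infty$ is bounded, $\Delta^{s/2}Kf=f$ for $f\in\ell^p$, and $\mathcal D_0=K\ell^p$.*

*(c) Let $sp<d$ and let $F$ be finite, possibly empty. If (1.1) holds for all $u\in C_c$ vanishing on $F$, then it holds for all $u\in\mathcal D_0$ vanishing on $F$.*

*Proof.* Write $\Delta=2d(I-\Pi)$, where $\Pi$ averages over neighbours. For $z\geq0$ the binomial coefficients $\binom zn$ are absolutely summable. So $\Delta^z$ is convolution with an even $\ell^1$ kernel. It therefore acts on every $\ell^q$ and on the space $c_0$ of functions vanishing at infinity.

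The operator $\Delta^z$ is injective on $c_0$. Indeed, $\Delta^zf=0$ implies $\Delta^Nf=0$ for an integer $N\ge z$, and $\Delta$ is injective on $c_0$ by the maximum principle. Also, (2.1) gives $\Delta^{a/2}R_a=\delta_0$.

(a) Suppose a Hardy weight is positive at some point, which we may take to be $0$. Then $|u(0)|\le C\|\Delta^{s/2}u\|_p$ on $C_c$. By the Hahn–Banach theorem there is $f\in\ell^{p'}$ with $\Delta^{s/2}f=\delta_0$.

Put $a=d/p\le s$. Injectivity of $\Delta^{a/2}$ on $c_0$ gives $R_a=\Delta^{(s-a)/2}f\in\ell^{p'}$. This contradicts $R_a^{p'}\asymp\langle x\rangle^{-d}$.

(b) Now $R_s\in\ell^{p'}$, so $K:\ell^p\to\ell^\infty$ is bounded. Fubini's theorem gives $\Delta^{s/2}Kf=f$ for $f\in\ell^p$, and $K\Delta^{s/2}u=u$ for $u\in C_c$.

If $f\in\ell^{p'}$ annihilates $\Delta^{s/2}C_c$, then $\Delta^{s/2}f=0$ and so $f=0$. Thus $\Delta^{s/2}C_c$ is dense in $\ell^p$, and $K$ identifies $\ell^p$ isometrically with $\mathcal D_0$.

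(c) By (b), convergence in $\mathcal D_0$ implies pointwise convergence. If $u_n\in C_c$ converges to $u$ in $\mathcal D_0$ and $u|_F=0$, then $u_n-u_n1_F$ also converges to $u$. Apply Fatou's lemma. ∎

From now on $sp<d$.

## 3. Proof of Theorem C

**Lemma 3.1.** *For a real random variable $Z\in L^p$,*
$$\mathbb E|Z|^p-|\mathbb EZ|^p\asymp\operatorname{Var}\big(Z^{\langle p/2\rangle}\big),$$
*with constants depending only on $p$, and with equality for $p=2$.*

*Proof.* Let $D(a,b)=|b|^p-|a|^p-pa^{\langle p-1\rangle}(b-a)$. We use the comparison
$$D(a,b)\asymp\big(b^{\langle p/2\rangle}-a^{\langle p/2\rangle}\big)^2,$$
which is standard in the theory of Sobolev–Bregman forms. For $a=0$ it is an equality. Otherwise, homogeneity and symmetry reduce it to $a=1$. The quotient of the two sides is then continuous and positive for $b\ne1$, and has finite positive limits as $b\to1$ and as $b\to\pm\infty$.

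Now
$$\mathbb ED(a,Z)=\mathbb E|Z|^p-|\mathbb EZ|^p+D(a,\mathbb EZ).$$
Take expectations in the comparison with $b=Z$, and minimize both sides over $a\in\mathbb R$. ∎

**Proof of part 1.** Put
$$P(x,y)=\frac{R_s(x-y)g(y)}{h(x)}>0 .$$
By (1.5),
$$\sum_yP(x,y)=1,\qquad \sum_xk(x)h(x)P(x,y)=g(y)\,Kk(y)=g(y)^p,\qquad w_kh^p=kh.\tag{3.1}$$
Let $\operatorname{Var}_x$ denote the variance with respect to $P(x,\cdot)$. Sums weighted by $k(x)$ are taken over $\{k>0\}$. Since $b_k(y,z)=\sum_xk(x)h(x)P(x,y)P(x,z)$, for $\eta\in\ell^2(g^p)$ we have
$$Q_k(\eta)=\sum_xk(x)h(x)\operatorname{Var}_x(\eta)\le\sum g^p\eta^2.\tag{3.2}$$

By Lemma 2.2, every $u\in\mathcal D_0$ has the form $u=K(g\varphi)=h\,P\varphi$, where $\varphi=\Delta^{s/2}u/g\in\ell^p(g^p)$. By (3.1),
$$\mathcal E(u)=\sum g^p|\varphi|^p=\sum kh\,P(|\varphi|^p),\qquad \sum w_k|u|^p=\sum kh\,|P\varphi|^p .$$
Apply Lemma 3.1 to each probability measure $P(x,\cdot)$ and use (3.2). This gives (1.6), and in particular $w_k$ is a Hardy weight.

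**Proof of part 2.** Suppose $b_k$ is recurrent. Choose $\eta_n\in C_c$ with $\eta_n(0)=1$ and $Q_k(\eta_n)\to0$. Truncation does not increase $Q_k$, so we may assume $0\le\eta_n\le1$. Since $b_k>0$, we have $\eta_n\to1$ pointwise.

Put $f_n=g\eta_n^{2/p}$ and $u_n=Kf_n$. By dominated convergence and (1.6),
$$0\le f_n\le g,\qquad 0\le u_n\le h,\qquad u_n\to h\ \text{pointwise},\qquad \mathcal E(u_n)-\sum w_ku_n^p\to0.\tag{3.3}$$
If $w'\ge w_k$ is a Hardy weight, then for each $x$,
$$(w'-w_k)(x)\,u_n(x)^p\le\mathcal E(u_n)-\sum w_ku_n^p\to0 .$$
Hence $w'=w_k$.

Now suppose $b_k$ is not recurrent. Then $\eta(0)^2\le CQ_k(\eta)$ on $C_c$, and by (3.2) this extends to $\ell^2(g^p)$. Fix $o$ with $k(o)>0$. Take $u=hP\varphi\in\mathcal D_0$ and put $\eta=\varphi^{\langle p/2\rangle}$. Since $P(o,0)\big(\eta(0)-P\eta(o)\big)^2\le\operatorname{Var}_o(\eta)$, we get
$$\frac{|u(o)|^p}{h(o)^p}\le P(\eta^2)(o)=\operatorname{Var}_o(\eta)+\big(P\eta(o)\big)^2\le C\big(\operatorname{Var}_o(\eta)+\eta(0)^2\big)\le C'Q_k(\eta).$$
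By (1.6), $w_k+\varepsilon\delta_o$ is a Hardy weight for small $\varepsilon>0$. So $w_k$ is subcritical.

**Proof of part 3.** By (1.6) and $b_k>0$, equality holds for $u$ exactly when $\Delta^{s/2}u/g$ is constant. A nonzero such $u\in\mathcal D_0$ exists exactly when $g\in\ell^p$. In that case, as finite sets $F$ exhaust $\mathbb Z^d$,
$$Q_k(1_F)=Q_k(1_{F^c})\le\sum_{F^c}g^p\to0 .$$
So $b_k$ is recurrent and $w_k$ is critical.

**Every Hardy weight lies below some $w_k$.** Let $w$ be a Hardy weight. If $w=0$, take $k=\delta_0$, which is admissible because $R_s^{p'-1}\in\ell^p$.

Otherwise fix $o$ with $w(o)>0$. For $k\ge0$ supported in $\{w>0\}$, define
$$\|k\|_*=\Big(\sum_{w>0}k^{p'}w^{1-p'}\Big)^{1/p'},\qquad Tk=w\,h^{p-1},$$
with $g$ and $h$ as in (1.5).

Suppose $\|k\|_*<\infty$. For $0\le f\in\ell^p$, Hölder's inequality and (1.1) give
$$\sum f\,Kk=\sum k\,Kf\le\|k\|_*\|f\|_p .$$
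Thus $\|Kk\|_{p'}\le\|k\|_*$. Using (1.1) again,
$$\|Tk\|_*^{p'}=\sum wh^p\le\|g\|_p^p=\|Kk\|_{p'}^{p'}\le\|k\|_*^{p'}.$$
The map $T$ is order preserving and homogeneous of degree one, and it commutes with increasing limits.

Let $\frac12\le\theta<1$. The iterates of $k\mapsto\delta_o+\theta Tk$, started at $0$, increase and have norm at most $\|\delta_o\|_*/(1-\theta)$. Normalizing their limit gives a function $k_\theta$ with
$$k_\theta(o)=1,\qquad k_\theta\ge\theta Tk_\theta .$$
Evaluating at $o$ shows that, for every $x$,
$$1\ge\tfrac12\,w(o)R_s(0)^{p-1}R_s(o-x)\,k_\theta(x).$$
So along some sequence $\theta\to1$, the functions $k_\theta$ converge pointwise to a function $k$ with $k(o)=1$.

Fatou's lemma, applied twice, gives $wh^{p-1}\le k$ on $\{w>0\}$. In particular $h(o)<\infty$. Since $R_s(x-y)\le C_xR_s(o-y)$ for all $y$, the function $h$ is finite everywhere. Therefore $k$ is admissible and $w\le w_k$.

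If $w$ is critical, this forces $w=w_k$. Theorem C follows. ∎

The next lemma gives all our sharpness statements at infinity.

**Lemma 3.2.** *Let $w_k$ be critical and let $g$ be bounded. Let $V\ge0$, and suppose $w_k+V$ satisfies (1.1) for all $u\in C_c$ vanishing on a finite set $F$. Then $\sum Vh^p<\infty$.*

*Proof.* Take $f_n$ and $u_n$ from (3.3). We have
$$|\Delta^{s/2}(u_n1_F)|\le\rho:=\sum_{x\in F}h(x)\,|\Delta^{s/2}\delta_x|\in\ell^1 .$$
By the mean value theorem,
$$\mathcal E(u_n1_{F^c})\le\sum(f_n+\rho)^p\le\mathcal E(u_n)+p\,\|g+\rho\|_\infty^{p-1}\|\rho\|_1=\mathcal E(u_n)+C .$$
Apply Lemma 2.2(c) to $u_n1_{F^c}$. This gives
$$\sum_{F^c}Vu_n^p\le\Big(\mathcal E(u_n)-\sum w_ku_n^p\Big)+\sum_Fw_kh^p+C .$$
The right side is bounded in $n$, and Fatou's lemma finishes the proof. ∎

## 4. A series test for criticality

Let $S_j=\{x\in\mathbb Z^d:e^j\le\langle x\rangle<e^{j+1}\}$ for $j\ge0$, so that $|S_j|\asymp e^{jd}$. Call $\ell:[0,\infty)\to(0,\infty)$ *tempered* if there are $C$ and $N$ such that
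$$\ell(t)\le C(1+|t-t'|)^N\ell(t')\qquad\text{for all }t,t'\ge0 .$$

**Lemma 4.1.** *Let $s<\gamma<d$ and $f\asymp\langle x\rangle^{-\gamma}\ell(\log\langle x\rangle)$, with $\ell$ tempered. Then $Kf\asymp\langle x\rangle^sf$. With $\delta=\frac12\min(\gamma-s,d-\gamma)$,*
$$\sum_{y\in S_j}R_s(x-y)f(y)\le Ce^{-\delta|i-j|}Kf(x)\qquad(x\in S_i).$$

*Proof.* Let $x\in S_i$. Then
$$\sum_{y\in S_j}R_s(x-y)\asymp\begin{cases}e^{js},&j\ge i,\\ e^{jd+i(s-d)},&j\le i.\end{cases}$$
For $|i-j|\ge2$ this holds because $\langle x-y\rangle\asymp e^{\max(i,j)}$. For $|i-j|\le1$, each term is at least $ce^{i(s-d)}$, and the upper bound follows from $\sum_{|z|\le Ce^i}R_s(z)\le C'e^{is}$.

Therefore
$$\sum_{y\in S_j}R_s(x-y)f(y)\asymp\langle x\rangle^sf(x)\,\frac{\ell(j)}{\ell(i)}\times\begin{cases}e^{-(\gamma-s)(j-i)},&j\ge i,\\ e^{-(d-\gamma)(i-j)},&j\le i.\end{cases}$$
Both claims follow because $\ell$ is tempered. ∎

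**Proposition 4.2.** *Let $M(t)=e^{\beta t}\ell(t)$, with $0\le\beta<d-sp$ and $\ell$ tempered. Suppose*
$$k(x)\asymp\langle x\rangle^{-s-d/p'}M(\log\langle x\rangle)^{1/p'} .$$
*Then $k$ is admissible, and*
$$g\asymp\langle x\rangle^{-d/p}M(\log\langle x\rangle)^{1/p},\qquad h\asymp\langle x\rangle^sg.\tag{4.1}$$
*The weight $w_k$ is critical if and only if $\sum_j1/M(j)=\infty$. It has a minimizer if and only if $\sum_jM(j)<\infty$.*

*Proof.* The exponents $s+(d-\beta)/p'$ and $(d-\beta)/p$ both lie in $(s,d)$. Two applications of Lemma 4.1 therefore give (4.1). Hence
$$\sum_{S_i}kh\asymp\sum_{S_i}g^p\asymp M(i).\tag{4.2}$$
The claim about minimizers now follows from Theorem C. For $x\in S_i$, Lemma 4.1 and (4.1) also give
$$\sum_{y\in S_j}P(x,y)\le Ce^{-\delta|i-j|},\qquad P(x,y)\ge ce^{-id}\quad(y\in S_i\cup S_{i+1}).\tag{4.3}$$

*Suppose $\sum1/M(j)<\infty$.* For $\eta\in C_c$, let $a_i$ be the average of $\eta$ over $S_i$. For $x\in S_i$, (4.3) and Jensen's inequality give
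$$\operatorname{Var}_x(\eta)\ge ce^{-2id}\sum_{y\in S_i,\ z\in S_{i+1}}\big(\eta(y)-\eta(z)\big)^2\ge c'(a_{i+1}-a_i)^2 .$$
By the Cauchy–Schwarz inequality, (3.2) and (4.2),
$$a_0^2\le\Big(\sum_i\frac1{M(i)}\Big)\sum_iM(i)(a_{i+1}-a_i)^2\le CQ_k(\eta).$$
Also $(\eta(0)-a_0)^2\le CQ_k(\eta)$, because $S_0$ is finite and $b_k>0$. Thus $\eta(0)^2\le CQ_k(\eta)$, and $b_k$ is not recurrent.

*Suppose $\sum1/M(j)=\infty$.* Then $\beta=0$, so $M$ is tempered. Let $\eta\in C_c$ take a constant value $a_j$ on each $S_j$. For $x\in S_i$, (4.3) and the Cauchy–Schwarz inequality give
$$\begin{aligned}\operatorname{Var}_x(\eta)&\le C\sum_je^{-\delta|i-j|}(a_j-a_i)^2\\&\le C\sum_je^{-\delta|i-j|}|i-j|\sum_{\min(i,j)\le l<\max(i,j)}(a_{l+1}-a_l)^2\\&\le C\sum_le^{-\delta|i-l|/2}(a_{l+1}-a_l)^2 .\end{aligned}$$
Since $M$ is tempered, $\sum_iM(i)e^{-\delta|i-l|/2}\le CM(l)$. By (3.2) and (4.2),
$$Q_k(\eta)\le C\sum_lM(l)(a_{l+1}-a_l)^2 .$$
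Put $Z_N=\sum_{l<N}1/M(l)$ and choose $a_j=Z_N^{-1}\sum_{j\le l<N}1/M(l)$. Then $\eta(0)=1$ and $Q_k(\eta)\le C/Z_N\to0$. So $b_k$ is recurrent.

In both cases Theorem C gives the claim. ∎

## 5. Asymptotics, and proofs of Theorems A and B

Write $r=|x|$ and $t=\log r$. Let $\mathcal S$ be the class of smooth positive functions $\phi$, defined for large $t$, such that
$$(\log\phi)^{(j)}(t)=O(t^{-j})\qquad\text{for all }j\ge1 .$$
This class is closed under products, real powers and translations. Each $\phi\in\mathcal S$ satisfies $\phi^{(j)}/\phi=O(t^{-j})$ and agrees with a tempered function for large $t$.

Put
$$\mu(\gamma)=-(\log\Lambda)'(\gamma),\qquad v(\gamma)=(\log\Lambda)''(\gamma).$$

**Lemma 5.1.** *Let $s<\gamma<d$ and $f:\mathbb Z^d\to(0,\infty)$.*

*(a) If $f=r^{-\gamma}(1+O(r^{-1}))$, then $Kf=\Lambda(\gamma)r^{s-\gamma}(1+O(r^{-\delta}))$ for some $\delta>0$.*

*(b) If $f=r^{-\gamma}\phi(t)(1+O(t^{-3}))$ with $\phi\in\mathcal S$, then*
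$$Kf=\Lambda(\gamma)\,r^{s-\gamma}\,\phi\big(t+\mu(\gamma)\big)\Big(1+\frac{v(\gamma)}2\,\frac{\phi''(t)}{\phi(t)}+O(t^{-3})\Big).$$

*Proof.* **Step 1: the continuum kernel.** Let $\hat x=x/r$. The Riesz composition formula [St, Chapter V, §1] gives
$$c_s\int_{\mathbb R^d}|\hat x-z|^{s-d}|z|^{-\gamma}dz=\frac{c_{d+s-\gamma}}{c_{d-\gamma}}=\Lambda(\gamma).\tag{5.1}$$
So $d\nu=\Lambda(\gamma)^{-1}c_s|\hat x-z|^{s-d}|z|^{-\gamma}dz$ is a probability measure.

The variable $X=\log|z|$ satisfies $\int e^{\theta X}d\nu=\Lambda(\gamma-\theta)/\Lambda(\gamma)$ for small $|\theta|$. Hence $X$ has finite moments of all orders, independent of $\hat x$. Its mean is $\mu=\mu(\gamma)$ and its variance is $v=v(\gamma)$.

Let
$$\Omega_\varepsilon=\{z:\varepsilon\le|z|\le1/\varepsilon,\ |z-\hat x|\ge\varepsilon\},\qquad \kappa=\tfrac12\min(s,\gamma-s,d-\gamma).$$
Direct integration gives $\nu(\Omega_\varepsilon^c)=O(\varepsilon^{2\kappa})$. By the Cauchy–Schwarz inequality,
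$$\int_{\Omega_\varepsilon^c}(1+X^2)\,d\nu=O(\varepsilon^\kappa).\tag{5.2}$$

**Step 2: from the sum to the integral.** In case (a) take $\phi=1$ and $\varepsilon=\zeta=r^{-1/2}$. In case (b) take $\varepsilon=t^{-3/\kappa}$ and $\zeta=t^{-3}$. In both cases $1/(\varepsilon r)=O(\zeta)$.

By Lemma 4.1, the lattice points with $|y|<\varepsilon r$ or $|y|>r/\varepsilon$ contribute $O(\varepsilon^\kappa r^sf(x))$ to $Kf(x)$. Those with $|x-y|<\varepsilon r$ contribute $O((\varepsilon r)^sf(x))$.

For the remaining points $y\in\mathbb Z^d\cap r\Omega_\varepsilon$, Lemma 2.1 and the hypothesis on $f$ give
$$R_s(x-y)f(y)=(1+O(\zeta))\,c_s|x-y|^{s-d}|y|^{-\gamma}\phi(\log|y|).$$
The main term on the right has logarithmic gradient $O(1/(\varepsilon r))$ on the unit cube centred at $y$. So it may be replaced by its integral over that cube, with relative error $O(\zeta)$.

Let $rU$ be the union of these cubes. For large $r$ we have $\Omega_{2\varepsilon}\subset U\subset\Omega_{\varepsilon/2}$. Rescaling by $r$ gives
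$$Kf(x)=\Lambda(\gamma)r^{s-\gamma}\Big[(1+O(\zeta))\int_U\phi(t+X)\,d\nu+O\big(\varepsilon^\kappa\phi(t)\big)\Big].\tag{5.3}$$
Together with (5.2), this proves (a).

**Step 3: Taylor expansion.** In case (b) we have $|X|=O(\log t)$ on $U$. Hence, uniformly on $U$,
$$\phi(t+X)=\phi(t+\mu)+\phi'(t+\mu)(X-\mu)+\tfrac12\phi''(t+\mu)(X-\mu)^2+O\big(t^{-3}\phi(t)|X-\mu|^3\big).$$
By (5.2), integrating the polynomial part over $\mathbb R^d$ instead of $U$ changes the result by $O(t^{-3}\phi(t))$. So the integral in (5.3) equals
$$\phi(t+\mu)+\tfrac v2\,\phi''(t+\mu)+O\big(t^{-3}\phi(t)\big).$$
Finally, $\phi(t+\mu)\asymp\phi(t)$ and $(\phi''/\phi)'=O(t^{-3})$. This proves (b). ∎

We apply the lemma with the exponents
$$\gamma_1=s+d/p',\qquad\gamma_2=d/p .$$
Both lie in $(s,d)$, and $\gamma_1+\gamma_2=d+s$. Since $\Lambda(\gamma)=\Lambda(d+s-\gamma)$,
$$\Lambda(\gamma_1)=\Lambda(\gamma_2)=:\Lambda_0,\qquad \mu(\gamma_1)=-\mu(\gamma_2)=:\mu_0,\qquad v(\gamma_1)=v(\gamma_2)=:v_0.\tag{5.4}$$
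In this notation $H=\Lambda_0^{-p}$ and $B=v_0/(2p')$.

### Proof of Theorem A

Non-existence for $sp\ge d$ is Lemma 2.2(a). Let $sp<d$ and take $k=R_{a-s}$. By (2.1), $Kk=R_a$. So $g=R_a^{p'-1}$ and $w_k=w^{(a)}$.

If $a<d/p$, then $g^p\asymp\langle x\rangle^{-(d-a)p'}$ is summable. Hence $h=Kg$ is finite, and $w_k$ is positive critical by Theorem C.

If $d/p\le a<d-s(p-1)$, then Proposition 4.2 applies with
$$M(t)=e^{\beta t},\qquad\beta=p'(a-d/p)\in[0,d-sp).$$
It shows that $w_k$ is optimal for $\beta=0$ and subcritical for $\beta>0$.

Now let $a=d/p$. Then $g$ is bounded, and $\sum w_kh^p=\sum g^p=\infty$ by (3.1). Lemma 3.2 with $V=\varepsilon w_k$ shows that $w_k$ is optimal near infinity.

Lemma 2.1 and Lemma 5.1(a) give
$$k=c_{a-s}\,r^{-\gamma_1}\big(1+O(r^{-2})\big),\qquad h=c_a^{p'-1}\Lambda_0\,r^{s-d/p}\big(1+O(r^{-\delta})\big).$$
By (5.1), $c_a/c_{a-s}=\Lambda(\gamma_1)=\Lambda_0$. Taking $\delta\le2$, we obtain
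$$w_k=k/h^{p-1}=\Lambda_0^{-p}r^{-sp}\big(1+O(r^{-\delta})\big).$$

For $p=2$ and any $a$ in the stated range, $h=R_{a+s}$ by (2.1). Lemma 2.1 then gives $\delta=2$. ∎

### Proof of Theorem B

**Construction and optimality.** Regard $L_1=t$, $L_2=\log t,\dots$ as functions of $t$, and put
$$\omega=(L_1\cdots L_n)^{1/2}\in\mathcal S .$$
Define
$$k(x)=|x|^{-s-d/p'}(L_1\cdots L_n)^{1/p'}$$
wherever $L_1,\dots,L_n$ are all defined and at least $1$. Put $k(x)=1$ at the finitely many other points, and set $W_n=w_k$.

Proposition 4.2 applies with $\beta=0$ and with $M=L_1\cdots L_n$ for large $t$. Both $\sum M(j)$ and $\sum1/M(j)$ diverge. So $W_n$ is a strictly positive optimal Hardy weight.

**Asymptotics.** Put
$$\phi_1=\omega^{2/p'},\qquad\phi_2=\phi_1^{p'-1}=\omega^{2/p},\qquad q_i=\phi_i''/\phi_i .$$
Then $q_i^{(j)}=O(t^{-2-j})$ for all $j\geq 0$. Lemma 5.1(b) with exponent $\gamma_1$ gives
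$$g=\Lambda_0^{p'-1}r^{-\gamma_2}\,\widetilde\phi(t)\big(1+O(t^{-3})\big),\qquad \widetilde\phi(t)=\phi_2(t+\mu_0)\exp\Big((p'-1)\frac{v_0}2q_1(t)\Big).$$
The function $\widetilde\phi$ lies in $\mathcal S$, and
$$(\log\widetilde\phi)'=(\log\phi_2)'+O(t^{-2}),\qquad(\log\widetilde\phi)''=(\log\phi_2)''+O(t^{-3}).$$
Hence $\widetilde\phi''/\widetilde\phi=q_2+O(t^{-3})$.

Apply Lemma 5.1(b) again, now with exponent $\gamma_2$. By (5.4) the two shifts cancel, and
$$h=\Lambda_0^{p'}r^{s-d/p}\phi_2(t)\Big(1+\frac{v_0}2\big[(p'-1)q_1+q_2\big]+O(t^{-3})\Big).$$
Since $\phi_2^{p-1}=\phi_1$, it follows that
$$W_n=Hr^{-sp}\Big(1-\frac{v_0}2\big[q_1+(p-1)q_2\big]+O(t^{-3})\Big).\tag{5.5}$$

For real $\alpha$,
$$\frac{(\omega^\alpha)''}{\omega^\alpha}=\alpha\frac{\omega''}\omega+\alpha(\alpha-1)\Big(\frac{\omega'}\omega\Big)^2 .$$
We have $(p-1)\frac2p=\frac2{p'}$ and $\frac2p+\frac2{p'}=2$. So the terms containing $(\omega'/\omega)^2$ cancel in
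$$q_1+(p-1)q_2=\frac4{p'}\,\frac{\omega''}\omega .$$

Let $e_j=(L_1\cdots L_j)^{-1}$. Then $\omega'/\omega=\frac12\sum_{j\le n}e_j$ and $e_j'=-e_j\sum_{i\le j}e_i$. Therefore
$$\frac{\omega''}\omega=\frac14\Big(\sum_{j\le n}e_j\Big)^2-\frac12\sum_{i\le j\le n}e_ie_j=-\frac14\sum_{j\le n}e_j^2 .$$
Substituting into (5.5) gives (1.3), with $B=v_0/(2p')$.

**The exterior inequality.** For every $j$ we have $t^{-3}=o(e_j^2)$. So outside a ball, $W_{n+1}$ is larger than the weight in (1.4). This proves (1.4).

**Sharpness.** If $H$ could be increased in (1.4), then $w^{(d/p)}$ would not be optimal near infinity. This contradicts Theorem A.

Suppose $n\ge1$ and the coefficient $B$ of the term $j=n$ could be replaced by $B+2\varepsilon$ for some $\varepsilon>0$. Put $V=\varepsilon Hr^{-sp}e_n^2$ for large $r$, and $V=0$ elsewhere. By (1.3), $W_n+V$ would satisfy (1.1) for all $u\in C_c$ supported outside some ball.

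By (4.1), $g$ is bounded, and for large $r$,
$$Vh^p\asymp\frac1{r^{d}L_1\cdots L_n}.$$
This is not summable over $\mathbb Z^d$, which contradicts Lemma 3.2. ∎

## 6. Proof of Proposition D

Put $m=(d-2)/2$. By (2.1), $\Delta R_{d/2+1}=R_{d/2-1}$. So both weights have the form $\Delta u/u$, with $u$ a constant multiple of $R_{d/2+1}$ or of $R_2^{1/2}$.

By Lemma 2.1, in both cases we can normalize $u$ so that
$$u=r^{-m}\big(1+\Phi r^{-2}+\widetilde\Phi r^{-4}+O(r^{-6})\big),$$
where $\Phi$ and $\widetilde\Phi$ are smooth and homogeneous of degree $0$. The two values of $\Phi$ are $\Phi_{\rm HKP}=\Phi_{d/2+1,1}$ and $\Phi_{\rm KPP}=\frac12\Phi_{2,1}$. Formula (2.2), with parameters $m$ and $2m$ respectively, gives
$$\Phi_{\rm KPP}-\Phi_{\rm HKP}=\frac{m^2}8\big[(m+2)\Theta-2\big].\tag{6.1}$$

Let $\nabla^2$ be the Euclidean Laplacian and $\nabla_S^2$ the Laplace–Beltrami operator on the unit sphere. In polar coordinates,
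$$-\nabla^2r^{-m}=m^2r^{-m-2},\qquad-\nabla^2(r^{-m-2}\Phi)=r^{-m-4}\big(m^2-4-\nabla_S^2\big)\Phi .$$
On the three smooth terms of $u$, Taylor's formula gives $\Delta=-\nabla^2-\frac1{12}\sum_i\partial_i^4$ up to sixth derivatives. The remainder $O(r^{-m-6})$ keeps its order under $\Delta$. Hence
$$\frac{\Delta u}u=\frac{m^2}{r^2}-\frac{r^m}{12}\sum_i\partial_i^4r^{-m}-\frac{(4+\nabla_S^2)\Phi}{r^4}+O(r^{-6}).$$
The first two terms are the same for both weights.

From $\nabla^2(r^4\Theta)=12r^2$ we get $\nabla_S^2\Theta=12-4(d+2)\Theta$. Applying $-(4+\nabla_S^2)$ to (6.1) therefore gives
$$\frac{m^2}4\big[(d+1)(d+2)\Theta-3d-2\big],$$
which is the stated coefficient.

On the axes $\Theta=1$, and the bracket equals $d^2>0$. On the main diagonals $\Theta=1/d$, and the bracket equals $1+2/d-2d<0$. ∎

## References

[B] G. Barbatis, *Best constants for higher-order Rellich inequalities in $L^p(\Omega)$*, Math. Z. 255 (2007).

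[BGKS] K. Bogdan, S. Gupta, K. Kaleta, A. Szczukiewicz, *Critical discrete Hardy inequalities in $L^p$*, arXiv:2608.30551.

[CR] Ó. Ciaurri, L. Roncal, *Hardy's inequality for the fractional powers of a discrete Laplacian*, J. Anal. 26 (2018).

[FLS] R. L. Frank, E. H. Lieb, R. Seiringer, *Hardy–Lieb–Thirring inequalities for fractional Schrödinger operators*, J. Amer. Math. Soc. 21 (2008).

[FN] F. Fischer, M. Nietschmann, *Optimal Hardy inequalities for fractional $p$-Laplacians on the integers*, arXiv:2609.37336.

[FT] S. Filippas, A. Tertikas, *Optimizing improved Hardy inequalities*, J. Funct. Anal. 192 (2002).

[G] S. Gupta, *Sharp asymptotics for higher-order Hardy constants on lattices*, arXiv:2607.15181.

[Ga] E. Gagliardo, *On integral transformations with positive kernel*, Proc. Amer. Math. Soc. 16 (1965), 429–434.

[He] I. W. Herbst, *Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$*, Comm. Math. Phys. 53 (1977).

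[HKP1] P. Hake, M. Keller, F. Pogorzelski, *Optimal Hardy inequality for fractional Laplacians on the lattice*, arXiv:2601.00902.

[HKP2] P. Hake, M. Keller, F. Pogorzelski, *Positive criticality and optimal Hardy inequality for fractional Laplacians*, arXiv:2605.19423.

[HKP3] P. Hake, M. Keller, F. Pogorzelski, *Supersolution construction and optimal Hardy inequality for fractional Laplacians*, arXiv:2607.24169.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HS] R. Howard, A. R. Schep, *Norms of positive operators on $L^p$-spaces*, Proc. Amer. Math. Soc. 109 (1990), 135–146.

[HY] X. Huang, D. Ye, *Asymptotically sharp Hardy–Rellich inequalities on lattices*, arXiv:2607.23057.

[KN] M. Keller, M. Nietschmann, *Optimal Hardy inequality for fractional Laplacians on the integers*, Ann. Henri Poincaré 24 (2023).

[KPP1] M. Keller, Y. Pinchover, F. Pogorzelski, *Optimal Hardy inequalities for Schrödinger operators on graphs*, Comm. Math. Phys. 358 (2018).

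[KPP2] M. Keller, Y. Pinchover, F. Pogorzelski, *From Hardy to Rellich inequalities on graphs*, Proc. Lond. Math. Soc. 122 (2021).

[L1] C. Lizama, *Sharp discrete Hardy constants in dimensions three and four and strict upper bounds from dimension nine*, arXiv:2608.30831.

[L2] C. Lizama, *Three-term asymptotics for discrete Hardy–Rellich constants in high dimension*, arXiv:2608.30888.

[MV] V. Moroz, J. Van Schaftingen, *Nonlocal Hardy type inequalities with optimal constants and remainder terms*, Ann. Univ. Buchar. Math. Ser. 3 (2012).

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[SW1] F. Štampach, J. Waclawek, *Optimal discrete $p$-Hardy–Rellich–Birman inequalities*, arXiv:2605.25238.

[SW2] F. Štampach, J. Waclawek, *Optimal fractional discrete Hardy inequalities on the half-line*, arXiv:2608.26936.

[TZ] A. Tertikas, N. B. Zographopoulos, *Best constants in the Hardy–Rellich inequalities and related improvements*, Adv. Math. 209 (2007).
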